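\documentclass[12pt]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\overline{\mathcal{M}}}
\newcommand{\hh}{\overline{\mathcal{H}}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\tpi}{2\pi\mathrm{i}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Twisted canonical divisors via Abel's theorem}
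\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Farkas and Pandharipande proved that the twisted canonical divisors form a
closed substack of $\overline{\mathcal{M}}_{g,n}$ and found the dimensions of
all its components. We give a short proof of their theorem based on the
classical form of Abel's theorem: a divisor is principal when it is the residue
divisor of a differential of the third kind with periods in
$2\pi\mathrm{i}\,\mathbb{Z}$.

On a nodal curve, a twist is the collection of residues of such a differential
at the nodes. The differentials move in an affine bundle over the deformation
space of the curve, where the period conditions have explicit equations.
Closedness and the lower bound on the dimension are both read off from these
equations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
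\section{Introduction}

\subsection{Zeros and poles}
We work over $\CC$. Fix $g$ and $n$ with $2g-2+n>0$, and fix a vector of integers
$\mu=(m_1,\ldots,m_n)$ with sum $2g-2$. The nonsingular pointed curves which
carry a differential with divisor $\sum m_ip_i$ form a closed substack
$$\cH_g(\mu)\subset\cM_{g,n}\,.$$
When nonempty, it has pure dimension
\begin{equation}\label{interior}
\dim\cH_g(\mu)=
\begin{cases}
2g-2+n&\text{if every $m_i\geq 0$,}\\
2g-3+n&\text{if some $m_i<0$,}
\end{cases}
\end{equation}
see \cite{Pol} for the first case and \cite[Proposition 1.2]{Sch} for both.

Farkas and Pandharipande \cite{FP} compactified $\cH_g(\mu)$ by twisted
canonical divisors. Taking \eqref{interior} as their starting point, they
determined the dimension of every component of the compactification. We give a
simpler proof of their result from the same starting point. Apart from
\eqref{interior}, we use only textbook facts about families of nodal curves
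\cite{ACG} and analytic sets \cite{GR}.

\subsection{Twists}
Let $C$ be a connected nodal curve with dual graph $\Gamma=(\VV,\EE)$. The
normalization of the component $v\in\VV$ is a curve $C_v$ of genus $g_v$. Every
edge, including a self-edge, can be traversed in two directions. For a directed
edge $e:v\to w$ with reverse $\bar e$, the two preimages of the node are
$$q_e\in C_v\,,\qquad q_{\bar e}\in C_w\,.$$

An integer valued function $I$ on the directed edges is \emph{balanced} if
$I(\bar e)=-I(e)$. Write $v\sim w$ if $v$ and $w$ are joined by a walk, possibly
empty, along which $I$ is zero. A \emph{twist} in the sense of \cite{FP} is a
balanced function with three properties.\footnote{In \cite{FP}, no value is
assigned to a self-edge. Here the value is $0$.}

\vspace{5pt}
\noindent\textbf{Vanishing:} \emph{$I$ is zero on every edge whose ends are
equivalent.}

\vspace{5pt}
\noindent\textbf{Sign:} \emph{If $e$ and $e'$ have equivalent sources and
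equivalent targets, and $I(e)>0$, then $I(e')>0$.}

\vspace{5pt}
\noindent\textbf{Transitivity:} \emph{The directed edges with $I(e)>0$ form no
directed cycle on the set of equivalence classes.}

\subsection{Twisted canonical divisors}
For a twist $I$, let $\nu:C_I\to C$ be the normalization of those nodes at which
$I\neq0$.

\begin{definition}\label{deftw}
A line bundle $L$ on $C$ is \emph{twisted trivial} if
$$\nu^*L\otimes\OO_{C_I}\Big(\sum_e I(e)\,q_e\Big)\cong\OO_{C_I}$$
for some twist $I$, where the sum is over the directed edges. On a stable
pointed curve, the divisor $\sum m_ip_i$ is \emph{twisted canonical} if
$\omega_C(-\sum m_ip_i)$ is twisted trivial.
\end{definition}

Let $\tH_g(\mu)\subset\mm_{g,n}$ be the locus where $\sum m_ip_i$ is twisted
canonical. Its intersection with $\cM_{g,n}$ is $\cH_g(\mu)$, whose closure in
$\mm_{g,n}$ we denote by $\hh_g(\mu)$. The main result of \cite{FP} has two
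cases.

\begin{theorem}[Farkas--Pandharipande]\label{main1}
Suppose every $m_i\geq0$. Then $\tH_g(\mu)$ is a closed substack of $\mm_{g,n}$.
Its irreducible components of dimension $2g-2+n$ have union $\hh_g(\mu)$, and
all the others have dimension $2g-3+n$.
\end{theorem}

\begin{theorem}[Farkas--Pandharipande]\label{main2}
Suppose some $m_i<0$. Then $\tH_g(\mu)$ is a closed substack of $\mm_{g,n}$.
All its irreducible components have dimension $2g-3+n$, and $\hh_g(\mu)$ is a
union of some of them.
\end{theorem}

\subsection{Logarithmic derivatives}
The difficult points are closedness and the lower bound $2g-3+n$. We prove them
together, for an arbitrary line bundle on an arbitrary family.

\begin{theorem}\label{general}
Let $\pi:\cC\to B$ be a proper flat family of connected nodal curves of
arithmetic genus $g$ over a complex manifold of dimension $d$. Let $\cL$ be a
line bundle on $\cC$ of total degree $0$ on the fibers. Then
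$$B_\cL=\big\{\,b\in B\ \big|\ \cL_b\text{ is twisted trivial}\,\big\}$$
is a closed analytic subset of $B$, of dimension at least $d-g$ at each of its
points.
\end{theorem}

If $L=\OO_C(D)$, the isomorphism of Definition \ref{deftw} is given by a
rational function $f$ on $C_I$. In a degenerating family, $f$ has to be rescaled
at different rates on different components. The known proofs keep track of the
rates by twisting line bundles, after modifying the curve or the base.

We use $df/f$ in place of $f$. The scales then disappear, and the twist becomes
the set of residues at the nodes. For all twists at once, the differentials
$df/f$ lie in a single affine bundle $\cA\to B$ of rank $g$. We show that they
form an analytic subset $\cZ\subset\cA$ of codimension at most $2g$ which is
finite over $B$. Theorem \ref{general} follows. The only calculation needed is
the integral of a power series across the annulus $xy=t$.

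\subsection{Related work}
There are two established routes to closedness and the lower bound.
\begin{enumerate}
\item[$\bullet$] In \cite{FP}, closedness is checked by the valuative criterion
on a resolution of the total space. For the lower bound, twisted canonical
bundles are smoothed after inserting chains of rational curves, and their
sections are counted over a nonseparated moduli space of line bundles.

\vspace{5pt}
\item[$\bullet$] Holmes \cite{H} and Marcus and Wise \cite{MW} extend the
Abel--Jacobi section to a space built from $\mm_{g,n}$ by toric or logarithmic
methods, and prove that its zero locus is proper. Holmes and Schmitt \cite{HS}
identify the image of that locus with $\tH_g(\mu)$. Related constructions are
due to Gu\'er\'e \cite{Gu} and, on the Picard stack, to Bae, Holmes,
Pandharipande, Schmitt, and Schwarz \cite{BHPSS}. These works also treat cycle
classes and multiplicities, which we do not consider.
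\end{enumerate}
The proof below uses no moduli space of line bundles, no birational
modification, and no logarithmic structure.

Several ingredients are borrowed. On a nonsingular curve, Lemma \ref{abel} is the
first step in the classical proof of Abel's theorem \cite[Chapter 2]{GH}. In the
canonical case, $\cA$ is a space of affine structures, studied by Veech \cite{V}
and extended over stable curves by Apisa, Bainbridge, and Wang \cite{ABW}.
Cutting out subvarieties of moduli space by periods of an auxiliary differential
is the method of Grushevsky and Krichever \cite{GK}. The positive cycle in
Proposition \ref{finite} is the device used by Grushevsky, Krichever, and Norton
\cite{GKN} to bound the residues of real-normalized differentials. Benirschke,
Dozier, and Grushevsky \cite{BDG} derived binomial equations from periods for
linear subvarieties of strata. Our binomials, and the torus closure of Section
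\ref{below}, are counterparts of the toric charts of \cite{H,HS}. The upper
bound of Section \ref{above} is the count of \cite{FP}, repeated for
completeness. What appears to be new is the description of twisted trivial
bundles by periods, and the resulting proof of Theorem \ref{general}.

\section{Abel's theorem for twists}

\subsection{Closed walks}
The three conditions on a twist amount to one.

\begin{lemma}\label{walks}
A balanced function $I$ is a twist if and only if, along every closed walk in
$\Gamma$, it either vanishes identically or takes both signs.
\end{lemma}

\begin{proof}
Since walks can be reversed, the condition says that there is no closed walk
along which $I\geq0$ and $I\not\equiv0$. For a twist, such a walk would give a
directed cycle on the equivalence classes.

Conversely, suppose vanishing, sign, or transitivity fails. We obtain a cyclic
sequence of directed edges on which $I\geq0$ and $I\not\equiv0$, and in which
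each target is equivalent to the next source. The sequence is, respectively, a
single edge, the pair $e,\overline{e'}$, or the directed cycle. Inserting walks
with $I=0$ makes it a closed walk in $\Gamma$.
\end{proof}

\subsection{Integral differentials}
Let $s_1,\ldots,s_N$ be distinct nonsingular points of $C$, and let
$$S=\sum_j s_j\,,\qquad D=\sum_j a_js_j\,,\qquad a_j\in\ZZ\,.$$
A section $\eta$ of $\omega_C(S)$ is a differential on the normalization,
holomorphic except for at most simple poles at the points $s_j$ and $q_e$, with
opposite residues at $q_e$ and $q_{\bar e}$.

By a \emph{loop} we mean a closed piecewise smooth path in $C\setminus S$ which
meets the nodes finitely many times and changes branch each time. If a passage
through a node arrives along the branch of $q_e$, we call $\Res_{q_e}\eta$ the
\emph{residue of the passage}.

\begin{definition}\label{defint}
The differential $\eta$ is \emph{integral} if every loop satisfies one of the
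following conditions:
\begin{enumerate}
\item[(a)] all its passages have residue $0$, and the integral of $\eta$ along it
lies in $\tpi\,\ZZ$,
\item[(b)] it has a passage of positive residue and a passage of negative
residue.
\end{enumerate}
\end{definition}

A loop which avoids the nodes must satisfy (a). In particular, the residues of
an integral differential are integers.

\begin{lemma}\label{abel}
The bundle $\OO_C(D)$ is twisted trivial if and only if there is an integral
differential $\eta\in H^0(C,\omega_C(S))$ with $\Res_{s_j}\eta=a_j$ for all $j$.
For every such $\eta$, the function $I(e)=\Res_{q_e}\eta$ is a twist, and
$\eta=df/f$ for a rational function $f$ on $C_I$ which is invertible at the
nodes of $C_I$.
\end{lemma}

\begin{proof}
The isomorphism of Definition \ref{deftw} for $\OO_C(D)$ amounts to a rational
function $f$ on $C_I$, invertible at the nodes of $C_I$, with
\begin{equation}\label{div}
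\operatorname{div}(f)=D+\sum_eI(e)\,q_e\,.
\end{equation}
Given $f$, the differential $\eta=df/f$ has residues $a_j$ and $I(e)$, so it is a
section of $\omega_C(S)$. By Lemma \ref{walks}, a loop which does not satisfy (b)
passes only through nodes with $I=0$. Then $f$ is continuous and nonzero along
the loop, and (a) holds.

Conversely, let $\eta$ be integral with residues $a_j$. Every closed walk in
$\Gamma$ is traced by a loop, so $I(e)=\Res_{q_e}\eta$ is a twist by Lemma
\ref{walks}. By (a), the function $f=\exp\int\eta$ is single valued on each
connected component of $C_I$, away from the poles of $\eta$. It extends
meromorphically across the poles and satisfies \eqref{div}.
\end{proof}

\section{Periods of degenerating differentials}

\subsection{The affine bundle}\label{bundle}
Let $\pi:\cC\to B$ and $\cL$ be as in Theorem \ref{general}. The statement is
local on $B$, so we may assume
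$$\cL\cong\OO_\cC\Big(\sum_{j=1}^Na_js_j\Big)\,,\qquad N\geq1\,,\qquad
\sum_j a_j=0\,,$$
for disjoint sections $s_j$ which avoid the nodes. Indeed, let $R$ be a sum of
such sections meeting every component of a given fiber. For $k\gg0$, the bundle
$\cL(kR)$ is very ample and has no $H^1$ on that fiber. A general section there
has simple zeros away from $R$ and the nodes. After shrinking $B$, the section
extends to $\cC$ and its zeros form disjoint sections of $\pi$.

Let $S=\sum s_j$. Since $h^0(C_b,\omega_{C_b}(S))=g+N-1$ for all $b$, these
spaces of differentials are the fibers of the vector bundle
$$\FF=\pi_*\,\omega_\pi(S)\,.$$
On each fiber, the map to $\CC^N$ given by the residues along $S$ has kernel
$H^0(C_b,\omega_{C_b})$, of dimension $g$. Its image is therefore the whole
hyperplane of vectors with sum $0$. Hence
$$\cA=\big\{\,\eta\in\FF\ \big|\ \Res_{s_j}\eta=a_j\text{ for all }j\,\big\}$$
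is a closed submanifold of $\FF$ of dimension $d+g$. Let $\cZ\subset\cA$ be the
set of integral differentials, with projection $\rho:\cZ\to B$. By Lemma
\ref{abel},
\begin{equation}\label{image}
\rho(\cZ)=B_\cL\,.
\end{equation}

\subsection{Necks}\label{necks}
We study $\cZ$ over a small ball, again denoted by $B$, around an arbitrary point
$0$ of the base. Let $\Gamma=(\VV,\EE)$ be the dual graph of $C_0$.

For a directed edge $e$, the corresponding node has a neighborhood in $\cC$ of
the form
$$\big\{\,(b,x,y)\ \big|\ xy=t_e(b)\,,\ |x|<2\,,\ |y|<2\,\big\}\,,$$
where $t_e$ is holomorphic, $t_e(0)=0$, and $x$ is a coordinate at $q_e$, see
\cite[Chapter X]{ACG}. We call it the \emph{neck} of $e$. Reversing $e$ exchanges
$x$ and $y$. The sheaf $\omega_\pi$ is generated on the neck by $dx/x=-dy/y$.
Fix a holomorphic frame of $\FF$. After rescaling $x$ and $y$ and shrinking $B$,
we may assume:
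\begin{enumerate}
\item[$\bullet$] $|t_e|<1$, and the necks are disjoint from each other and from
$S$,
\item[$\bullet$] each member of the frame is given on the neck by
$G(b,x,y)\,dx/x$, with $G$ holomorphic on $B\times\{|x|<2,\,|y|<2\}$.
\end{enumerate}

Remove from $\cC$ the sections $s_j$ and the part $|x|,|y|<1$ of each neck. By
Ehresmann's theorem, what remains is a topologically trivial family. Its fiber
is a disjoint union of surfaces $P_v$ of genus $g_v$, with a puncture for each
$s_j$ on the component $v$ and a boundary circle $|x|=1$ for each directed edge
leaving $v$. The periods of $\eta$ over cycles in $P_v$ are holomorphic functions
on $\FF$, linear on the fibers. Among them are
$$r_e(\eta)=\frac1{\tpi}\int_{|x|=1}\eta\,,\qquad r_{\bar e}=-r_e\,.$$

The \emph{waist} of $e$ in $C_b$ is the subset $|x|=|y|$ of the neck. It is a
circle if $t_e(b)\neq0$. Otherwise it is a node, and $r_e(\eta)$ is the residue
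on the $x$-branch. The complement of the waists in $C_b\setminus S$ is a disjoint
union of surfaces $Q_v$ which deformation retract onto the $P_v$.

Choose a holomorphic section $o_v$ of $\pi$ in the interior of each $P_v$. For
$e:v\to w$, choose a path in $P_v$ from $o_v$ to $(x,y)=(1,t_e)$ and a path in
$P_w$ from $(t_e,1)$ to $o_w$, both varying continuously with $b$. Joining them by
any path across the neck gives a path $\sigma_e$ in $C_b$ from $o_v$ to $o_w$.
The following expansion is classical.

\begin{lemma}\label{log}
There is a holomorphic function $H_e$ on $\FF$, linear on the fibers, such that
$$\int_{\sigma_e}\eta=r_e(\eta)\log t_e(b)+H_e(\eta)$$
for $\eta\in\FF_b$ and $t_e(b)\neq0$. The value of the logarithm depends on the
path across the neck. If $t_e(b)=0$ and $r_e(\eta)=0$, the integral is
$H_e(\eta)$.
\end{lemma}

\begin{proof}
The two outer parts of $\sigma_e$ contribute holomorphic functions, linear on the
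fibers. On the neck, write $\eta=\sum_{k,l\geq0}G_{kl}\,x^ky^l\,dx/x$ by means of
the frame. Along a fiber, $d(x^ky^l)=(k-l)\,x^ky^l\,dx/x$. Therefore
$$\eta=\Big(\sum_kG_{kk}\,t_e^k\Big)\frac{dx}x+d\Phi\,,\qquad
\Phi=\sum_{k\neq l}\frac{G_{kl}}{k-l}\,x^ky^l\,.$$
The coefficient of $dx/x$ is $r_e(\eta)$. The term $d\Phi$ contributes
$\Phi(t_e,1)-\Phi(1,t_e)$, which is holomorphic on $\FF$ and linear on the fibers.
\end{proof}

\subsection{Local equations}\label{equations}
Let $\cY\subset\cA$ be the closed analytic subset where all periods over cycles
in the surfaces $P_v$ lie in $\tpi\,\ZZ$. It contains $\cZ$. The functions $r_e$
are integer valued on $\cY$, so $\cY$ is the disjoint union of the open and
closed subsets
$$\cY_I=\big\{\,\eta\in\cY\ \big|\ r_e(\eta)=I(e)\text{ for all }e\,\big\}$$
indexed by the balanced functions $I$ on $\Gamma$.

Fix $I$, and give each edge $e\in\EE$ a direction for which $I(e)\geq0$. Define a
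holomorphic map
$$z:\cA\to\CC^\EE\,,\qquad z_e=t_e^{I(e)}\exp(H_e)\,,$$
where $t_e^0=1$. For a closed walk $\gamma$ in $\Gamma$, let $\gamma^+$ and
$\gamma^-$ list, with multiplicity, the edges traversed forwards and backwards.

\begin{proposition}\label{binomial}
A differential $\eta\in\cY_I$ is integral if and only if
\begin{equation}\label{bin}
\prod_{e\in\gamma^+}z_e(\eta)=\prod_{e\in\gamma^-}z_e(\eta)
\end{equation}
for every closed walk $\gamma$ in $\Gamma$. In particular, $\cZ$ is a closed
analytic subset of $\cA$.
\end{proposition}

\begin{proof}
Let $\eta\in\cY_I$ lie over $b$. We have $z_e(\eta)=0$ exactly when the waist of
$e$ is a node of $C_b$ at which $\eta$ has nonzero residue. Since $\eta\in\cY$,
the function $f_v=\exp\int_{o_v}\eta$ is single valued on $Q_v$. If $e:v\to w$ has
$z_e(\eta)\neq0$, Lemma \ref{log} gives $z_e(\eta)=\exp\int_{\sigma_e}\eta$. In
other words,
\begin{equation}\label{jump}
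f_v=z_e(\eta)\,f_w\quad\text{on the waist of }e\,,
\end{equation}
where $f_v$ is continued from the $x$-side and $f_w$ from the $y$-side.

Consider a loop in $C_b$. After a small deformation away from the nodes, it is
transverse to the circular waists. The sequence of all the waists which it
crosses is a closed walk $\gamma$ in $\Gamma$, possibly empty, and every closed
walk arises in this way. Passages of positive residue correspond to vanishing
factors on the left of \eqref{bin}, and passages of negative residue to vanishing
factors on the right.

Thus the loop satisfies (b) if and only if both sides of \eqref{bin} are zero.
All its passages have residue $0$ if and only if neither side is zero. In that
case, by \eqref{jump}, the quotient of the two sides is $\exp\int\eta$ along the
loop. So the loop satisfies (a) if and only if the two sides are equal and
nonzero.
\end{proof}

\subsection{Properness}

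\begin{proposition}\label{finite}
The projection $\rho:\cZ\to B$ is proper with finite fibers.
\end{proposition}

\begin{proof}
A compact analytic subset of a vector space is finite, so only properness needs
proof. Fix a Hermitian metric on $\FF$. Since $\cZ$ is closed in $\FF$ and the
point $0\in B$ is arbitrary, it suffices to rule out a sequence $\eta_k\in\cZ$
over $b_k\to0$ with $\|\eta_k\|\to\infty$. After passing to a subsequence,
$$\xi_k=\frac{\eta_k}{\|\eta_k\|}\ \longrightarrow\ \xi\in\FF_0\,,\qquad
\xi\neq0\,.$$
The residues of $\xi$ along $S$ vanish, and its periods on the surfaces $P_v$ are
purely imaginary. In particular, the residues $r_e(\xi)$ are real. They are not
all zero, since a holomorphic differential on $C_v$ with purely imaginary periods
vanishes.

By the residue theorem, whenever a directed edge with $r_e(\xi)>0$ enters a
vertex, one with the same property leaves it. Hence there is a nonempty closed
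walk $\gamma$ along which $r_e(\xi)>0$. For large $k$, we also have
$r_e(\eta_k)>0$ along $\gamma$, and \eqref{bin} reads
$$\prod_{e\in\gamma}t_e(b_k)^{r_e(\eta_k)}\exp H_e(\eta_k)=1\,.$$
No factor is zero. Taking the logarithm of the absolute value and dividing by
$\|\eta_k\|$, we find
$$\sum_{e\in\gamma}r_e(\xi_k)\log|t_e(b_k)|
=-\sum_{e\in\gamma}\operatorname{Re}H_e(\xi_k)\,.$$
The left side tends to $-\infty$ and the right side converges, a contradiction.
\end{proof}

\section{Dimension estimates}

\subsection{Estimates from above}\label{above}

\begin{proposition}\label{upper}
An irreducible closed substack of $\mm_{g,n}$ contained in
$\tH_g(\mu)\setminus\cM_{g,n}$ has dimension at most $2g-3+n$.
\end{proposition}

\begin{proof}
Consider the twisted canonical divisors with a given dual graph $\Gamma$, having
at least one edge, and a given twist $I$. Pulling back the isomorphism of
Definition \ref{deftw} to $C_v$ yields
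$$\omega_{C_v}\cong\OO_{C_v}\Big(\sum_{p_i\in C_v}m_ip_i
-\sum_{q_e\in C_v}\big(I(e)+1\big)\,q_e\Big)\,.$$
So $C_v$, with its $n_v$ special points, lies in $\cH_{g_v}(\mu_v)$ for a vector
$\mu_v$ determined by $\Gamma$ and $I$. The coefficients of $q_e$ and $q_{\bar e}$
add up to $-2$. Hence at least one $\mu_v$ has a negative part. By
\eqref{interior}, the curves under consideration lie in a closed substack of
dimension at most
$$\sum_{v\in\VV}(2g_v-2+n_v)-1=2g-3+n\,.$$
There are countably many pairs $(\Gamma,I)$, and an irreducible complex variety
is not a countable union of proper closed subvarieties.
\end{proof}

\subsection{Estimates from below}\label{below}
We return to the set $\cZ\subset\cA$ of Section \ref{bundle}.

\begin{proposition}\label{lower}
The dimension of $\cZ$ at each of its points is at least $d-g$.
\end{proposition}

\begin{proof}
Let $\eta_0\in\cZ$. We use the notation of Sections \ref{necks} and
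\ref{equations}, centered at $0=\rho(\eta_0)$, with $I(e)=r_e(\eta_0)$. Let
$$h=|\EE|-|\VV|+1\,,\qquad\text{so that}\qquad g=h+\sum_vg_v\,.$$

The homology of $P_v$ is generated by $2g_v$ cycles, the circles around the
punctures, and the boundary circles. The periods around the punctures are
constant on $\cA$. By Stokes' theorem, the sum of the $r_e$ over the directed
edges leaving any vertex is also constant on $\cA$. The $r_e$ on a spanning tree
are therefore determined by those on the other $h$ edges. Thus, near $\eta_0$,
the set $\cY_I\subset\cA$ is defined by fixing the values of
$$\sum_v2g_v+h=2g-h$$
holomorphic functions.

Next, let $T\subset\CC^\EE$ be the Zariski closure of the image of the
homomorphism
$$\delta:(\CC^*)^\VV\to(\CC^*)^\EE\,,\qquad
\delta(c)_e=c_w/c_v\quad\text{for }e:v\to w\,.$$
Since $\Gamma$ is connected, $T$ is irreducible of dimension $|\VV|-1$. The
binomial equations \eqref{bin} hold on the image of $\delta$, and hence on $T$.

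We claim $z(\eta_0)\in T$. By Lemma \ref{abel}, $I$ is a twist and $\eta_0=df/f$.
Set $c_v=f(o_v)$, so that $f=c_vf_v$ on $Q_v$. At a node with $I(e)=0$, the
function $f$ has the same nonzero value on both branches. By \eqref{jump} and the
vanishing of $t_e(0)$,
$$z_e(\eta_0)=\begin{cases}c_w/c_v&\text{if }I(e)=0\,,\\
0&\text{if }I(e)>0\,.\end{cases}$$
Let $\lambda(v)$ be the number of vertices, including $v$, from which $v$ can be
reached by a walk with $I\geq0$. If $e:v\to w$ has $I(e)=0$, then
$\lambda(w)=\lambda(v)$. If $I(e)>0$, then $\lambda(w)>\lambda(v)$, because by
Lemma \ref{walks} no such walk leads from $w$ back to $v$. Hence
$$z(\eta_0)=\lim_{\epsilon\to0}\,
\delta\Big(\big(c_v\,\epsilon^{\lambda(v)}\big)_{v\in\VV}\Big)\in T\,.$$

By Proposition \ref{binomial}, the first projection embeds
$$\big\{\,(\eta,\tau)\in\cA\times T\ \big|\ \eta\in\cY_I\,,\ z(\eta)=\tau\,\big\}$$
in $\cZ$. This set contains $(\eta_0,z(\eta_0))$, and near that point it is cut
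out of the pure dimensional space $\cA\times T$ by $2g-h+|\EE|$ equations. Each
equation lowers the local dimension by at most $1$, so
$$\dim_{\eta_0}\cZ\ \geq\ (d+g)+(|\VV|-1)-(2g-h+|\EE|)\ =\ d-g\,.\qedhere$$
\end{proof}

The variety $T$ is needed because counting the equations \eqref{bin} gives too
weak a bound. For example, let $\Gamma$ be the complete bipartite graph
$K_{2,3}$, directed from one side to the other. Then $T$ consists of the
$2\times3$ matrices of rank at most $1$. It is defined by three minors but has
codimension $h=2$.

\section{Theorems \ref{main1}, \ref{main2}, and \ref{general}}

\subsection{Proof of Theorem \ref{general}}
Under a proper holomorphic map with finite fibers, the image of an analytic space
is a closed analytic set, and the local dimension at a point is at most that of
the image at the image point \cite[Chapters 3 and 5]{GR}. By Propositions
\ref{binomial} and \ref{finite}, this applies to $\rho:\cZ\to B$. The image is
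$B_\cL$ by \eqref{image}, and Proposition \ref{lower} gives the bound $d-g$. \qed

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}\label{final}
Apply Theorem \ref{general} to the Kuranishi family $\pi:\cC\to B$ of a stable
pointed curve, with
$$d=3g-3+n\,,\qquad\cL=\omega_\pi\Big(-\sum_{i=1}^nm_ip_i\Big)\,.$$
The coarse space of $\mm_{g,n}$ is projective, and is locally the quotient of such
a base $B$ by a finite group \cite{ACG}. The group preserves $B_\cL$. Hence
$\tH_g(\mu)$ defines a closed analytic subset of the coarse space, which is
Zariski closed by Chow's theorem. With its reduced structure, $\tH_g(\mu)$ is
therefore a closed substack, and every component has dimension at least
$$d-g=2g-3+n\,.$$

By Proposition \ref{upper}, the components contained in the boundary have
dimension exactly $2g-3+n$. The remaining components are the closures of the
components of the open subset $\cH_g(\mu)$, and their union is $\hh_g(\mu)$. By
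\eqref{interior}, they have dimension $2g-2+n$ if every $m_i\geq0$, and $2g-3+n$
otherwise. \qed

\section{Twisted $k$-canonical divisors}
Let $k\in\ZZ$, and suppose now $\sum m_i=k(2g-2)$. Let
$\tH^k_g(\mu)\subset\mm_{g,n}$ be the locus where $\omega_C^k(-\sum m_ip_i)$ is
twisted trivial. We also recover the result proven for $k\geq0$ in
\cite[Section 6]{FP}.

\begin{theorem}
The locus $\tH^k_g(\mu)$ is a closed substack of $\mm_{g,n}$, and none of its
components has dimension less than $2g-3+n$.
\end{theorem}

\begin{proof}
Take $\cL=\omega_\pi^k(-\sum m_ip_i)$ in the first paragraph of Section
\ref{final}.
\end{proof}

\end{document}
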